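# A short proof that the characteristic group of a Lie LCP manifold lies in the nilradical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Barco and Moroianu proved that the characteristic group of a Lie LCP manifold $\Gamma\backslash G$ is contained in the radical of $G$, and asked whether it is contained in the nilradical. We prove the stronger statement in three short steps of linear algebra. The proof needs no Levi decomposition, no theorem on lattices and radicals, and no Tits alternative.

## 1. Introduction

Throughout, a *lattice* is a discrete cocompact subgroup.

Let $G$ be a simply connected Lie group with a lattice $\Gamma$, a left-invariant metric $g$, and a closed left-invariant 1-form $\theta\neq0$. Write $\theta=d\varphi$, where $\varphi:G\to\mathbb R$ is a homomorphism. Left translations are similarities of the metric $h=e^{2\varphi}g$. One calls $(\Gamma\backslash G,g,\theta)$ a *Lie LCP (locally conformally product) manifold* if $h$ has reducible holonomy and is not flat.

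By Kourganoff [6, Theorem 1.5], $(G,h)$ is then a Riemannian product $\mathbb R^q\times N$, with $q\ge1$ and $N$ irreducible and non-flat. Let $P$ be the projection of $\Gamma$ to the similarity group $\operatorname{Sim}(N)$, and let $\bar P_0$ be the identity component of its closure. The *characteristic group* [3] is $\mathbb R^q\times\bar P_0$, where $\mathbb R^q$ acts by translations.

### Previous results

Kourganoff [6] showed that the characteristic group of any LCP manifold is abelian. Flamencourt [3] asked whether it is always simply connected. For Lie LCP manifolds this was settled by the following result.

**Theorem (del Barco–Moroianu [2, Theorem 5.1]).** *The characteristic group of a Lie LCP manifold $\Gamma\backslash G$ is contained in the radical of $G$.*

They deduced that it is simply connected and lies in $[G,G]$. They left open whether it lies in the nilradical [2, Introduction]. In a related setting, where $N$ is a symmetric space of non-compact type, Flamencourt and Zeghib [4] used algebraic groups to identify $\bar P_0$ with the unipotent radical of a parabolic subgroup.

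To my knowledge, the proof in [2] is the only existing proof of the theorem above. It starts from several lemmas of [6] and a Levi decomposition. Using a theorem on the intersection of a lattice with the radical [7, Corollary 8.28], it reduces to $G=R\times K$, with $R$ solvable and $K$ compact. It then treats $K$ by means of the Peter–Weyl theorem, the Tits alternative, finite-index subgroups and an auxiliary LCP solvmanifold.

### What is new

We give a direct proof of a stronger theorem, which also answers the question about the nilradical.

**Theorem 1.** *The characteristic group of a Lie LCP manifold $\Gamma\backslash G$ is contained in the nilradical of $G$, and hence in the radical. It is simply connected and contained in $[G,G]$.*

Section 2 fixes the setting, and Section 3 contains the proof. The geometry enters only through the semidirect product description of $G$ from [1]. That description is a statement about Lie algebras, and it is also the starting point of [2]. The only fact about $\Gamma$ that we need from [6] is Lemma 3 below, which [2] also uses. We reprove it from scratch in Section 4. No result of [2] is assumed.

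Some of the ideas are borrowed. Step 1 is a version of [2, Lemma 4.9], with a shorter proof. The use of unipotent one-parameter groups in Step 3 is familiar from proofs of the Borel density theorem (compare [5]). Section 4 adapts the Frobenius commutator proof of Bieberbach's first theorem, with the rescaling trick of Zassenhaus and Auslander (see [7, Chapter VIII]).

## 2. The setting

Let $\mathfrak u\subset\mathfrak g$ be the tangent space at $e$ to the flat factor $\mathbb R^q$. The flat distribution is left-invariant, since left translations are similarities of $h$. Also, $\mathfrak g$ is unimodular, since $G$ has a lattice. In this situation [1, Theorem 4.2 and Corollary 4.10] state:

> $\mathfrak u$ is an abelian ideal on which $\theta$ vanishes, $\mathfrak h=\mathfrak u^\perp$ is a subalgebra, and $\operatorname{ad}X|_{\mathfrak u}-\theta(X)\operatorname{Id}$ is skew-symmetric for all $X\in\mathfrak h$.

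Integrating, we get
$$
G=U\rtimes H,\qquad U=\mathbb R^q,\qquad \rho(x)\in e^{\varphi(x)}\,\mathrm O(q)\quad\text{for all }x\in G,
\tag{1}
$$
where $\rho(x)$ denotes conjugation by $x$ on $U$.

In the coordinates $(v,y)\mapsto vy$ on $G=UH$, we have $g=|\rho(y)^{-1}dv|^2+g_H$, where $g_H$ is the induced left-invariant metric on $H$. Thus $h=|dv|^2+e^{2\varphi}g_H$, and $N=(H,e^{2\varphi}g_H)$. For $u\in U$ and $x\in H$, left translation by $ux$ is
$$
(v,y)\longmapsto(u+\rho(x)v,\;xy).
\tag{2}
$$
So $P$ is the projection of $\Gamma$ to $H$, acting on $H$ by left translations. Its closure in $\operatorname{Sim}(N)$ is its closure in $H$, because the left translations by $x_n$ converge exactly when the $x_n$ converge. Put
$$
A=U\bar P_0=\big(\overline{U\Gamma}\big)_0\subset G,\qquad \Gamma_0=\Gamma\cap A.
$$

**Lemma 2.** *$\Gamma$ normalizes $A$ and $\Gamma_0$, the subgroup $U\Gamma_0$ is dense in $A$, and $A/\Gamma_0$ is compact.*

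*Proof.* The group $A$ is the identity component of the Lie group $L=\overline{U\Gamma}$, so it is open and normal in $L$. Normality gives the first claim. Openness shows that $U\Gamma\cap A=U\Gamma_0$ is dense in $A$. The subgroup $A\Gamma$ is open and dense in $L$, so it equals $L$. Hence $A/\Gamma_0$ is homeomorphic to $L/\Gamma$, which is closed in the compact space $G/\Gamma$. ∎

**Lemma 3** (Kourganoff [6, Lemma 4.18]; proved in Section 4). *$\Gamma_0$ acts on $\mathbb R^q$ by translations, that is, $\rho(\Gamma_0)=\{1\}$.*

By density, $\rho(A)=\{1\}$. So, by (2), **the characteristic group is $A$**, acting on $G$ by left translations.

Moreover, $U$ is central in $A$. The commutator map $A\times A\to A$ therefore sends the dense subset $U\Gamma_0\times U\Gamma_0$ into the closed discrete set $\Gamma_0$. As $A$ is connected, this map is constant, and $A$ is abelian. In summary:

> $(\ast)$ $T=A/\Gamma_0$ is a compact torus, the image of $U$ in $T$ is dense, and $\Gamma$ acts on $T$ by conjugation.

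## 3. Proof of Theorem 1

Let $\mathfrak a$ be the Lie algebra of $A$. Write $G=C\Gamma$ with $C$ compact.

**Step 1.** *If $\gamma\in\Gamma$ and $\varphi(\gamma)\ne0$, then $(\operatorname{Ad}\gamma-1)\,\mathfrak a=\mathfrak a$.*

The map $a\mapsto\gamma a\gamma^{-1}a^{-1}$ on $A$ induces an endomorphism $f$ of $T$. On $U$ this map is $\rho(\gamma)-1$, which is invertible because all eigenvalues of $\rho(\gamma)$ have modulus $e^{\varphi(\gamma)}\neq1$. So $f(T)$ is compact and contains the dense image of $U$. Thus $f$ is surjective, and so is its differential $(\operatorname{Ad}\gamma-1)|_{\mathfrak a}$.

**Step 2.** *For every $X\in\mathfrak a$, the operator $\operatorname{ad}X$ on $\mathfrak g$ is nilpotent.*

Since $\varphi$ is unbounded on $G=C\Gamma$, there is $\gamma\in\Gamma$ with $\varphi(\gamma)\ne0$. The operators $\operatorname{ad}X$, for $X\in\mathfrak a$, commute. Their eigenvalues are therefore the numbers $\lambda(X)$, where $\lambda:\mathfrak a\to\mathbb C$ runs over the finite set of weights of $\mathfrak a$ on $\mathfrak g\otimes\mathbb C$.

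As $\operatorname{Ad}\gamma$ is an automorphism of $\mathfrak g$ preserving $\mathfrak a$, it permutes these weights. Replacing $\gamma$ by a positive power, we may assume that it fixes each of them. Then every weight vanishes on $(\operatorname{Ad}\gamma-1)\mathfrak a$, which is all of $\mathfrak a$ by Step 1.

**Step 3.** *If $Y\in\mathfrak g$ and $\operatorname{ad}Y$ is nilpotent, then $[Y,\mathfrak a]\subset\mathfrak a$.*

Let $k=\dim\mathfrak a$, and let $\omega$ span the line $\Lambda^k\mathfrak a\subset\Lambda^k\mathfrak g$. The differential of an automorphism of a torus has determinant $\pm1$, so $\operatorname{Ad}(\Gamma)\omega\subset\{\pm\omega\}$ by $(\ast)$. Hence the orbit $\operatorname{Ad}(G)\omega\subset\pm\operatorname{Ad}(C)\omega$ is bounded.

Since $\operatorname{ad}Y$ is nilpotent, the map $t\mapsto\operatorname{Ad}(\exp tY)\omega$ is polynomial. Being bounded, it is constant. So $\operatorname{Ad}(\exp tY)\mathfrak a=\mathfrak a$ for all $t$, which gives $[Y,\mathfrak a]\subset\mathfrak a$.

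**Conclusion.** Consider the ideal
$$
\mathfrak m=\sum_{x\in G}\operatorname{Ad}(x)\,\mathfrak a
$$
of $\mathfrak g$. By Step 2 it is spanned by ad-nilpotent elements. By Step 3, $\mathfrak a$ is therefore an abelian ideal of $\mathfrak m$, and so is each conjugate $\operatorname{Ad}(x)\mathfrak a$. In a finite-dimensional Lie algebra, a sum of nilpotent ideals is nilpotent. Thus $\mathfrak m$ is a nilpotent ideal of $\mathfrak g$ containing $\mathfrak a$. Since $A$ is connected, **$A$ lies in the nilradical of $G$**, and hence in the radical.

The radical of the simply connected group $G$ is simply connected, and so is every connected Lie subgroup of a simply connected solvable group [8, §3.18]. Hence $A$ is simply connected. Finally, the connected group $G$ acts trivially on $\mathfrak g/[\mathfrak g,\mathfrak g]$. So Step 1 gives $\mathfrak a=(\operatorname{Ad}\gamma-1)\mathfrak a\subset[\mathfrak g,\mathfrak g]$, and $A\subset[G,G]$. ∎

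## 4. A direct proof of Lemma 3

This section can be skipped by a reader who, as in [2], quotes Lemma 3 from [6]. It uses only (1) and Lemma 2.

**Small generators.** Write $[y,x]=yxy^{-1}x^{-1}$. In exponential coordinates near $e$ we have $|[y,x]|\le c\,|x|\,|y|$ for some constant $c$. So we can choose an open coordinate ball $\Omega\subset G$ centred at $e$ such that
$$
|[y,x]|\le\tfrac12|y|\quad\text{and}\quad\|\rho(y)-1\|<1\qquad\text{for all }x,y\in\Omega .
\tag{3}
$$
Put $O=A\cap U(\Omega\cap H)$ and $S=\Gamma_0\cap O$. The set $O$ is an open neighbourhood of $e$ in $A$, and $UO=OU=O$.

The group $\Delta$ generated by $S$ is all of $\Gamma_0$. Indeed, $US=U\Gamma_0\cap O$ is dense in $O$, so the subgroup $U\Delta$ is dense in the connected group $A$. Hence $A=O\cdot U\Delta=O\Delta$, and intersecting with $\Gamma_0$ gives $\Gamma_0=S\Delta=\Delta$. It therefore suffices to fix $\delta\in S$ and prove that $\rho(\delta)=1$.

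**An invariant subspace.** The group $G$ acts affinely on $U$ by $ux\cdot v=u+\rho(x)v$. Extend this action from $U\times\{1\}$ to a linear action on $U\oplus\mathbb R$. Let
$$
U\oplus\mathbb R=E\oplus V
$$
be the Fitting decomposition of $\delta-1$: here $E$ is the generalized 1-eigenspace of $\delta$, and $V$ is its $\delta$-invariant complement. Since $\delta-1$ has image in $U$ and $\rho(\delta)$ is a normal operator,
$$
V=\operatorname{im}(\rho(\delta)-1)\subset U,\qquad E\cap U=\ker(\rho(\delta)-1)\perp V.
\tag{4}
$$

We claim that every $\varepsilon\in S$ preserves $E$. Define $\varepsilon_0=\varepsilon$ and $\varepsilon_{n+1}=[\varepsilon_n,\delta]$. For $t>0$, the map $ux\mapsto(tu)x$ is an automorphism of $G$ that does not change $\rho$. For small $t$ it sends both $\delta$ and $\varepsilon$ into $\Omega$. So (3) gives $\varepsilon_n\to e$, and $\|\rho(\varepsilon_n)-1\|<1$ for all $n$. As $\Gamma$ is discrete, $\varepsilon_n=e$ for large $n$.

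We now use descending induction on $n$. If $\varepsilon_{n+1}$ preserves $E$, then so does $\varepsilon_{n+1}\delta=\varepsilon_n\delta\varepsilon_n^{-1}$. The Fitting decomposition for this conjugate of $\delta$ is $\varepsilon_nE\oplus\rho(\varepsilon_n)V$, so
$$
E=(E\cap\varepsilon_nE)\oplus\big(E\cap\rho(\varepsilon_n)V\big).
$$
The second summand is zero by (4), because $\langle\rho(\varepsilon_n)v,v\rangle>0$ for all $v\ne0$. Hence $\varepsilon_nE=E$. This proves the claim, so $\Gamma_0$ preserves $E$.

**Cocompactness.** By (4), $F=\{v\in U:(v,1)\in E\}$ is a non-empty affine subspace of $U$ with direction $\ker(\rho(\delta)-1)$. It is $\Gamma_0$-invariant. Fix $p\in F$, and use Lemma 2 to write $A=C_0\Gamma_0$ with $C_0$ compact.

Every $u\in U$ has the form $b\eta$ with $b\in C_0$ and $\eta\in\Gamma_0$, and then $u+F=b\cdot F$ contains $b\cdot p$. So every translate of $F$ meets the compact set $C_0\cdot p$. This forces $F=U$, that is, $\rho(\delta)=1$. ∎
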